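\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Composition operators on kernels of differential operators]{Power bounded weighted composition operators on kernels of hypoelliptic and non-hyperbolic differential operators}
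\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize topologizable and power bounded weighted composition operators on the kernel of an arbitrary hypoelliptic constant coefficient operator over an arbitrary open subset of $\R^d$, $d\geq 2$. In the unweighted case, topologizability, power boundedness and (uniform) mean ergodicity all turn out to be equivalent to the symbol having stable orbits. We also show that on $P$-convex open sets stable orbits characterize topologizability for every non-hyperbolic polynomial $P$. Results of this kind were known for elliptic operators and, on $P$-convex sets in dimension $d\geq 3$, for operators with a single characteristic direction. Among homogeneous polynomials, neither of our two classes can be enlarged.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the iterates of weighted composition operators $C_{w,\psi}f=w\cdot(f\circ\psi)$ on the Fr\'echet spaces
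$$C_P^\infty(X)=\{f\in C^\infty(X);\,P(\partial)f=0\},$$
where $P$ is a non-constant complex polynomial in $d\geq2$ variables and $X\subseteq\R^d$ is open. The symbol $\psi$ has stable orbits if $\bigcup_n\psi^n(K)$ is relatively compact in $X$ for each compact $K\subseteq X$. Power bounded operators and mean ergodic operators on $C_P^\infty(X)$ are topologizable (see section \ref{sec:prelim} for the definitions), and the central question is whether topologizability forces the orbits to be stable.

For holomorphic functions on domains of holomorphy, power boundedness was related to stable orbits by Bonet and Doma\'nski \cite{BD} and, in the weighted case, by Beltr\'an-Meneu, G\'omez-Collado, Jord\'a and Jornet \cite{BGJJ}. Kalmes \cite[Theorems 4.5--4.7]{K} answered the question affirmatively in two cases: when $P$ is elliptic, and when $d\geq3$, $X$ is $P$-convex for supports and the real zeros of the principal part of $P$ form a line. For weighted operators he assumes in addition that $P(0)=0$ and that all sets $\{w\circ\psi^n\neq0\}$ are dense. Later work, such as \cite{AJM}, \cite{AJK}, \cite{Kdist}, concerns other function spaces. The method of \cite{K} rests on Runge type approximation \cite{Krunge}. Approximation theorems are now available for further classes of operators \cite{CK}, \cite{DK}, but the density condition which the method requires implies $P$-convexity, by \cite[Theorem 4.2]{K}.

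We use no Runge type theorem and obtain the following results.
\begin{itemize}
\item If $P$ is \emph{any hypoelliptic polynomial} and $X$ is \emph{any open set}, then $C_{w,\psi}$ is topologizable, or $m$-topologizable, precisely when the orbits are stable. It is power bounded precisely when, moreover, the products $\prod_{j<n}w\circ\psi^j$ are locally uniformly bounded (Theorem \ref{thm:hypo}). For $w=1$ all these properties are equivalent to (uniform) mean ergodicity (Corollary \ref{cor:ergodic}).
\item If $P$ is \emph{any non-hyperbolic polynomial}, $X$ is $P$-convex for supports and $w,\psi$ are smooth, then $C_{w,\psi}$ is topologizable precisely when the orbits are stable. This also gives a characterization of power boundedness (Theorem \ref{thm:nonhyp}).
\end{itemize}
Nothing is assumed about $P(0)$ or about the zeros of $w$; an orbit is simply followed until it meets a zero of $w$. The first result is new already for the heat operator. Every polynomial treated in \cite[Theorems 4.5--4.7]{K} is non-hyperbolic.

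After the preliminaries in section \ref{sec:prelim}, we prove the second result in section \ref{sec:nonhyp}. The idea is to construct local fundamental solutions supported in the closure of an orbit and to compare their translates with the boundary distance. No geometric description of $P$-convex sets is needed. Without $P$-convexity this argument is not available, so in section \ref{sec:sym} we study the weights and symbols which preserve a hypoelliptic equation. For the heat equation these are the caloric morphisms, which were determined by Shimomura \cite{S}. The structure found there leads to the first result in section \ref{sec:hypo}. Section \ref{sec:ex} shows that the hypotheses cannot be omitted. Among homogeneous polynomials, the equivalences of Corollary \ref{cor:ergodic} hold only for the hypoelliptic ones, and those of Theorem \ref{thm:nonhyp} only for the non-hyperbolic ones. We do not claim such a converse for inhomogeneous polynomials.

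Our reference for differential operators is \cite{H}. We write $\|f\|_K=\sup_K|f|$ and $\|f\|_{l,K}=\max_{|\alpha|\leq l}\|\partial^\alpha f\|_K$, as well as $d_X(x)=\dist(x,\R^d\setminus X)$ and $d_X(A)=\inf_A d_X$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $e_\zeta(x)=\exp\langle\zeta,x\rangle$. The numbering of the results in \cite{K} is that of the arXiv version.

\section{Weighted composition operators on kernels of differential operators}\label{sec:prelim}

\textbf{General assumption.} Let $d\geq2$, let $P$ be a complex polynomial in $d$ variables of degree $m\geq1$ with principal part $P_m$, and let $X\subseteq\R^d$ be open. Let $w:X\to\C$ and $\psi:X\to X$ be continuous and such that $T:=C_{w,\psi}$ maps $C_P^\infty(X)$ into itself.

The operator $T$ is continuous by the Closed Graph Theorem, and $T^n=C_{w_n,\psi^n}$ with $w_n=\prod_{j=0}^{n-1}w\circ\psi^j$. We write $C_\psi$ for $C_{1,\psi}$. A \emph{zero solution} is a smooth solution of $P(\partial)f=0$ on some open set. It is an \emph{exponential solution} if it is the product of a polynomial and some $e_\zeta$.

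\begin{definition}
An operator $T$ on a locally convex space is \emph{topologizable} if for each continuous seminorm $q$ there are a continuous seminorm $q'$ and constants $\gamma_n$ with $q(T^nf)\leq\gamma_nq'(f)$ for all $f$ and $n\in\N$. It is \emph{$m$-topologizable} if one can always take $\gamma_n=\gamma^n$ for some $\gamma$, and \emph{power bounded} if one can always take $\gamma_n=1$. It is \emph{(uniformly) mean ergodic} if $\frac1n\sum_{j=1}^nT^j$ converges pointwise (uniformly on bounded sets).
\end{definition}

\begin{definition}
For compact $K\subseteq X$ let
$$O(K)=\{\psi^n(x);\,n\in\N_0,\ x\in K,\ w_n(x)\neq0\},$$
and let $Z(K)$ be the closure of $O(K)$ in $X$. The pair $(w,\psi)$ has \emph{stable orbits} if $Z(K)$ is compact for every compact $K\subseteq X$.
\end{definition}

Note that $K\subseteq O(K)$. For every compact neighborhood $\tilde K\subseteq X$ of $K$ we have
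\begin{equation}\label{eq:supp}
\psi^n(K\cap\supp w_n)\subseteq Z(\tilde K),\qquad n\in\N_0.
\end{equation}
So if all sets $\{w\circ\psi^n\neq0\}$ are dense, as is assumed in \cite{K}, then $(w,\psi)$ has stable orbits if and only if $\psi$ has.

\begin{remark}\label{rem:facts}
We shall use the following standard facts, where $\check P(\zeta)=P(-\zeta)$.
\begin{enumerate}
\item[i)] If $Q$ is a polynomial with $Q(\partial)f(0)=0$ for all exponential solutions $f$, then $P$ divides $Q$ \cite[Lemma 7.3.7]{H}.
\item[ii)] $X$ is \emph{$P$-convex} (for supports) if for each compact $K\subseteq X$ all $u\in\E'(X)$ with $\supp\check P(\partial)u\subseteq K$ are supported in one compact subset of $X$. In this case $P(\partial)$ is surjective on $C^\infty(X)$, so the annihilator of $C_P^\infty(X)$ in $\E'(X)$ is $\check P(\partial)\E'(X)$, and
\begin{equation}\label{eq:dist}
d_X(\supp u)=d_X(\supp\check P(\partial)u),\qquad u\in\E'(X).
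\end{equation}
See \cite[Section 10.6]{H}.
\item[iii)] Put $p(\xi)=P(i\xi)$. Then $P$ is \emph{hypoelliptic} if and only if $|\re\zeta|\to\infty$ as $\zeta\to\infty$ in the zero set of $P$, and if and only if
\begin{equation}\label{eq:hypo}
p^{(\alpha)}(\xi)/p(\xi)\to0\quad\text{as }\xi\to\infty\text{ in }\R^d,\qquad\alpha\neq0.
\end{equation}
In this case $|p(\xi)|\geq|\xi|^\delta$ for some $\delta>0$ and all large real $\xi$, there is a fundamental solution which is smooth off the origin, and $C_P^\infty(X)$ carries the compact-open topology. See \cite[Sections 4.4 and 11.1]{H}. In particular, factors of $P$ are hypoelliptic, and restrictions of $p$ to non-zero subspaces are non-constant and satisfy \eqref{eq:hypo}.
\item[iv)] $P$ is \emph{hyperbolic} if there is $N\in\R^d$ with $P_m(N)\neq0$ such that $P(\tau N+i\xi)\neq0$ for all $\xi\in\R^d$ and all $\tau$ greater than some $\tau_0$ \cite[Section 12.3]{H}.
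\end{enumerate}
\end{remark}

Part i) of the next proposition is the classical argument which derives hyperbolicity from a finite speed of propagation, cf.\ \cite[Section 12.3]{H}.

\begin{proposition}\label{prop:conv}
Hypoelliptic polynomials in $d\geq 2$ variables are not hyperbolic. If $P$ is not hyperbolic, the following hold.
\begin{enumerate}
\item[i)] If $\mu\in\E'(\R^d)$ and $\mu(e_\zeta)=e_\zeta(y)$ for all zeros $\zeta$ of $P$, then $y\in\conv\supp\mu$.
\item[ii)] The real and imaginary parts of the differences of zeros of $P$ span $\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be hypoelliptic, $P_m(N)\neq0$, and $\theta\in\R^d\setminus\R N$. The $m$ roots of $\tau\mapsto P(\tau N+is\theta)$ satisfy $|\re\tau|\to\infty$ as $s\to\pm\infty$. Their sum is affine in $s$, so the $2m$ roots belonging to $s$ and $-s$ have constant sum. Hence the real parts of the roots are not bounded above, and $P$ is not hyperbolic.

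i) Clearly $\mu\neq0$. If $y\notin\conv\supp\mu$, there are $\eps>0$ and $N$ with $P_m(N)\neq0$ such that $\langle x-y,N\rangle\leq-2\eps$ on $\supp\mu$. For the zeros $\zeta=\tau N+i\xi$ of $P$ with $\tau>0$ this gives $1\leq C(1+|\zeta|)^le^{-\eps\tau}$. Thus the semi-algebraic function
$$t\mapsto\sup\big(\{0\}\cup\{\tau\in\R;\,P(\tau N+i\xi)=0\text{ for some real }\xi,\ |\xi|\leq t\}\big)$$
is $O(\log t)$. It is therefore bounded \cite[Appendix A.2]{H}, so $P$ is hyperbolic.

ii) Otherwise the zeros lie in a hyperplane $\langle\zeta-\zeta_0,N\rangle=0$ with real $N\neq0$. Then $P=c\langle\cdot-\zeta_0,N\rangle^m$, which is hyperbolic.
\end{proof}

\begin{proposition}\label{prop:inter}
Let $w$ and $\psi$ be smooth on an open set $U\subseteq X$. Then there is $\lambda\in C^\infty(U)$ such that on $U$, for all smooth $f$,
\begin{equation}\label{eq:inter}
P(\partial)\big(w\cdot(f\circ\psi)\big)=\lambda\cdot\big((P(\partial)f)\circ\psi\big).
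\end{equation}
\end{proposition}

\begin{proof}
By the chain rule the left hand side at $x$ equals $(Q_x(\partial)f)(\psi(x))$, where $Q_x$ is a polynomial of degree at most $m$ which depends smoothly on $x$. It vanishes for all exponential solutions, and these are preserved by translations. By Remark \ref{rem:facts} i), $Q_x=\lambda(x)P$.
\end{proof}

\section{Non-hyperbolic operators on \texorpdfstring{$P$}{P}-convex sets}\label{sec:nonhyp}

We first show that topologizability produces local fundamental solutions which are supported in the closure of a single orbit.

\begin{proposition}\label{prop:fund}
Let $X$ be $P$-convex, let $w$ and $\psi$ be smooth, and let $T$ be topologizable. For every compact $K\subseteq X$ there is a compact $K'$ with $K\subseteq K'\subseteq X$ such that for each $y\in Z(K)$ there is $u\in\E'(X)$ with
$$\supp(\delta_y-\check P(\partial)u)\subseteq K'\qquad\text{and}\qquad\supp u\subseteq Z(K').$$
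\end{proposition}

\begin{proof}
Choose a compact $L\supseteq K$ and $l$ with $\|T^kf\|_K\leq\gamma_k\|f\|_{l,L}$ on $C_P^\infty(X)$ for all $k$. Let $L_1\supseteq L$ correspond to $L\cup\psi(L)$ in the definition of $P$-convexity, let $K_1\subseteq X$ be a compact neighborhood of $L_1$, and let $K'\supseteq K_1$ correspond to $K_1$ in the same definition.

We regard $T$ and $S:=C_{\lambda,\psi}$ as operators on $C^\infty(X)$. By \eqref{eq:inter}, $P(\partial)T^j=S^jP(\partial)$. Applying this to $e_\zeta$ with $P(\zeta)\neq0$ shows that the weight of $S^j$ is supported in $\supp w_j$. By \eqref{eq:supp}, the transpose $(S^t)^j$ therefore maps distributions supported in $L_1$ to distributions supported in $Z(K_1)$.

Let first $y=\psi^n(x)$ with $x\in K$ and $w_n(x)\neq0$. By the Hahn-Banach Theorem there are $\mu_k\in\E'(X)$ supported in $L$, with $\mu_0=\delta_x$, such that $\mu_k(f)=T^kf(x)$ on $C_P^\infty(X)$. The distribution $T^t\mu_{k-1}-\mu_k$ annihilates $C_P^\infty(X)$ and is supported in $L\cup\psi(L)$. It thus equals $\check P(\partial)v_k$ with $\supp v_k\subseteq L_1$, and
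$$w_n(x)\delta_y-\mu_n=\sum_{k=1}^n(T^t)^{n-k}(T^t\mu_{k-1}-\mu_k)=\check P(\partial)\sum_{k=1}^n(S^t)^{n-k}v_k.$$
Dividing by $w_n(x)$ we obtain $u\in\E'(X)$ with $\supp(\delta_y-\check P(\partial)u)\subseteq L$ and $\supp u\subseteq Z(K_1)$.

Now let $y\in Z(K)$. Choose $y_k\in O(K)$ with $y_k\to y$, and let $u_k$ be the distributions just constructed for $y_k$. By $P$-convexity they are supported in a common compact subset of $X$. So there is $k_0$ such that, for $k\geq k_0$, the translate $\tilde u_k$ of $u_k$ by $y-y_k$ belongs to $\E'(X)$ and $\supp(\delta_y-\check P(\partial)\tilde u_k)\subseteq K_1$. Put $u=\tilde u_{k_0}$. Then $\supp(u-\tilde u_k)\subseteq K'$ for $k\geq k_0$. Hence each $q\in\supp u\setminus K'$ satisfies $q-y+y_k\in Z(K_1)$ for all $k\geq k_0$, and so $q\in Z(K_1)$. Thus $\supp u\subseteq K'\cup Z(K_1)\subseteq Z(K')$.
\end{proof}

\begin{theorem}\label{thm:nonhyp}
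Let $P$ be non-hyperbolic, let $X$ be $P$-convex for supports, and let $w$ and $\psi$ be smooth such that $C_{w,\psi}$ acts on $C_P^\infty(X)$.
\begin{enumerate}
\item[a)] $C_{w,\psi}$ is topologizable if and only if $(w,\psi)$ has stable orbits.
\item[b)] The following are equivalent.
\begin{enumerate}
\item[i)] $C_{w,\psi}$ is power bounded.
\item[ii)] $(w,\psi)$ has stable orbits, and $\{C_{w,\psi}^nf;\,n\in\N\}$ is bounded in $C^\infty(X)$ for every exponential solution $f$.
\end{enumerate}
For $w=1$ they are also equivalent to
\begin{enumerate}
\item[iii)] $\psi$ has stable orbits and $\{\psi^n;\,n\in\N\}$ is bounded in $C^\infty(X)^d$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
a) If the orbits are stable, then \eqref{eq:supp} and the chain rule give $\|T^nf\|_{l,K}\leq\gamma_n\|f\|_{l,Z(\tilde K)}$, so $T$ is topologizable.

Conversely, let $T$ be topologizable and suppose that $Z(K_0)$ is not compact for some compact $K_0$. Put $K_{j+1}=K_j'$ for $0\leq j\leq d$, as in Proposition \ref{prop:fund}. By Proposition \ref{prop:conv} i), $Z(K_0)\subseteq\conv K_1$ is bounded. Hence $X\neq\R^d$ and $d_X(Z(K_0))=0$.

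For $y\in X$ let $V(y)$ be the space of all $v\in\R^d$ such that $\partial_vd_X=0$ near $y$ in the sense of distributions. Write $y'\sim y$ if $d_X(y'+\cdot)=d_X(y+\cdot)$ near $0$. On a small ball about $y$ the function $d_X$ is constant along $V(y)$. Therefore, for all $y'$ close to $y$,
\begin{equation}\label{eq:V}
V(y)\subseteq V(y'),\qquad\text{and}\qquad y'\sim y\ \text{ if }\ y'-y\in V(y).
\end{equation}
Let $R=d_X(K_{d+1})$. The $d+2$ numbers
$$\nu_j=\min\{\dim V(y);\,y\in Z(K_j),\ d_X(y)<R\},\qquad0\leq j\leq d+1,$$
are non-increasing and lie in $\{0,\ldots,d\}$. So $\nu_j=\nu_{j+1}$ for some $j\leq d$. Fix $y\in Z(K_j)$ with $d_X(y)<R$ such that $V:=V(y)$ has dimension $\nu_j$. Choose $u\in\E'(X)$ with $\supp u\subseteq Z(K_{j+1})$ such that $\mu=\delta_y-\check P(\partial)u$ is supported in $K_{j+1}$. Put
$$A=\supp u\cap(y+V),\qquad A_0=\{q\in A;\,q\sim y\}.$$
Then $y\in A_0$, and $A_0\cap\supp\mu=\emptyset$ since $d_X<R$ on $A_0$. By \eqref{eq:V}, $A_0$ is open in $A$. It is also closed. Indeed, if $q\in\overline{A_0}$, then $V(q)\subseteq V$ by \eqref{eq:V}. Moreover $q\in Z(K_{j+1})$ and $d_X(q)=d_X(y)<R$, so $\dim V(q)\geq\nu_{j+1}=\dim V$. Thus $V(q)=V$, and \eqref{eq:V}, applied at $q$, gives $q\in A_0$.

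As $A_0$ is compact, there is $\eps>0$ such that $d_X$ is constant along $V$ on $B(y,2\eps)$ and
\begin{equation}\label{eq:germ}
d_X(q+a)=d_X(y+a),\qquad q\in A_0,\ |a|<2\eps.
\end{equation}
We decrease $\eps$ so that, for $|a|<\eps$, the translate of $u$ by $a$ belongs to $\E'(X)$ and $d_X(y+a)<d_X(K_{j+1}+a)$. Applying \eqref{eq:dist} to this translate yields
\begin{equation}\label{eq:transl}
d_X(q+a)\geq d_X(y+a),\qquad q\in\supp u,\ |a|<\eps.
\end{equation}
The closed convex cone $\Gamma=\{v\in V^\perp;\,\partial_vd_X\geq0\text{ on }B(y,\eps)\}$ contains no line, by the definition of $V$. Hence there is $N\in V^\perp$ with $\langle v,N\rangle>0$ for all $v\in\Gamma\setminus\{0\}$.

We claim that $A_0$ has an open neighborhood $U$ such that
\begin{equation}\label{eq:half}
\langle q-y,N\rangle>0,\qquad q\in(U\cap\supp u)\setminus(y+V).
\end{equation}
Otherwise there are $q_k\in A_0$ and $s_k\notin V$ with $s_k\to0$, $q_k+s_k\in\supp u$ and $\langle s_k,N\rangle\leq0$. Let $t_k\neq0$ be the orthogonal projection of $s_k$ onto $V^\perp$. For large $k$ and $|a|<\eps$, \eqref{eq:germ} and \eqref{eq:transl} give
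$$d_X(y+a+t_k)=d_X(y+a+s_k)=d_X(q_k+s_k+a)\geq d_X(y+a).$$
So every accumulation point $v$ of $(t_k/|t_k|)_k$ belongs to $\Gamma\setminus\{0\}$, although $\langle v,N\rangle\leq0$. This proves the claim.

Finally, choose a test function $\chi$ which equals $1$ near $A_0$ and whose support lies in $U$ and misses the compact set $A\setminus A_0$. The distribution $\mu'=\delta_y-\check P(\partial)(\chi u)$ is supported in $\supp\chi\cap\supp u$ and vanishes near $A_0$. So its support misses $y+V$, and \eqref{eq:half} shows that $y\notin\conv\supp\mu'$. This contradicts Proposition \ref{prop:conv} i).

b) By a), i) implies ii). Assume ii), fix $l$ and a compact $K$, and let $L=Z(\tilde K)$. By Remark \ref{rem:facts} i) there is a finite dimensional, translation invariant space $F$, spanned by exponential solutions, whose $l$-jets at $0$ are all the $l$-jets of zero solutions at $0$. Translations by vectors from a compact set are uniformly bounded on $F$. So for $f\in C_P^\infty(X)$ and $y\in L$ there is $g\in F$ with the same $l$-jet at $y$ as $f$ and with $\|g\|_F\leq C\|f\|_{l,L}$, where $\|\cdot\|_F$ is a fixed norm on $F$ and $C$ is independent of $f$ and $y$. For $x\in K\cap\supp w_n$ we take $y=\psi^n(x)$. Then $T^nf$ and $T^ng$ have the same $l$-jet at $x$. Hence $\|T^nf\|_{l,K}\leq C'\|f\|_{l,L}$ for all $n$, which is i).

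Let $w=1$. The chain rule shows that iii) implies i). If ii) holds and $P(\zeta)=0$, then the functions $|T^ne_\zeta|$ are locally uniformly bounded below. So $\nabla\langle\zeta,\psi^n\rangle=\nabla(T^ne_\zeta)/T^ne_\zeta$ is bounded in $C^\infty(X)^d$, and iii) follows from Proposition \ref{prop:conv} ii).
\end{proof}

\section{Symmetries of hypoelliptic operators}\label{sec:sym}

In this section $P$ is hypoelliptic, $p(\xi)=P(i\xi)$ and $D=-i\partial$.

\begin{definition}
A \emph{symmetry} on a connected open set $U\subseteq\R^d$ is a pair $(w,\psi)$ consisting of a smooth function $w$ without zeros and a smooth local diffeomorphism $\psi:U\to\R^d$, such that \eqref{eq:inter} holds for some $\lambda\in C^\infty(U)$. We then put $\kappa=\lambda/w$ and $B(x)=\psi'(x)^t$.
\end{definition}

For a symmetry we have $P(\partial)T=\kappa TP(\partial)$. Comparing principal parts gives $P_m(B(x)\xi)=\kappa(x)P_m(\xi)$, so $\kappa$ has no zeros. Translations are symmetries, and so are compositions and local inverses of symmetries. For a local inverse, $B$ and $\kappa$ are replaced by their inverses.

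We first show that symmetries are rigid unless $P$ is elliptic. We use the familiar notion of a first order symmetry operator (see e.g.\ \cite{Ea}) and the standard Nullstellensatz criterion for a constant coefficient system to have only polynomial solutions.

\begin{proposition}\label{prop:poly}
Let $P$ be hypoelliptic but not elliptic. There is $m_0$, depending only on $P$, such that for every symmetry $(w,\psi)$ there are polynomial maps $M$, $\tilde M$, $\Theta$ of degree at most $m_0$ with
\begin{equation}\label{eq:poly}
(\psi')^{-1}=M,\qquad\psi'=\tilde M\circ\psi,\qquad\nabla w=w\cdot(\Theta\circ\psi).
\end{equation}
\end{proposition}

\begin{proof}
Let $H$ be a non-elliptic irreducible factor of $P$. We claim that $H$ is not invariant under the translations by $\C\eta$ for any $\eta\in\C^d\setminus\{0\}$. Suppose it is. If $\re\eta$ and $\im\eta$ are linearly dependent, $\C\eta$ contains a non-zero imaginary vector. Then $H$ has an unbounded set of zeros with constant real part, contrary to hypoellipticity. Otherwise a real change of variables gives $\eta=(1,i,0,\ldots,0)$ and $H(\zeta)=h(\zeta_1+i\zeta_2,\zeta_3,\ldots,\zeta_d)$. By the first case, $h$ depends on its first variable. If $d=2$, then $H$ is elliptic. If $d\geq3$, then for generic imaginary $\zeta_3,\ldots,\zeta_d$ there are imaginary $\zeta_1,\zeta_2$ with $H(\zeta)=0$, again contrary to hypoellipticity. This proves the claim. In particular $\deg H\geq2$.

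Consider an operator $A=\langle v,\partial\rangle+a$ with smooth coefficients on a ball, such that $P(\partial)A=(A+b)P(\partial)$ for a smooth function $b$. Applying this to $e_\zeta$ gives
$$P(\zeta+\partial)(\langle v,\zeta\rangle+a)=P(\zeta)(\langle v,\zeta\rangle+a+b),\qquad\zeta\in\C^d.$$
Comparing coefficients in $\zeta$, we obtain a finite system $\mathscr S(\partial)(v,a,b)=0$ with constant coefficients. We show that the matrix $\mathscr S(\eta)$ is injective for each $\eta\in\C^d\setminus\{0\}$. A non-zero element of its kernel gives an affine function $\ell$ and a constant $b$, not both zero, with
$$P(\cdot+\eta)\,\ell=P\cdot(\ell+b).$$
Neither $\ell$ nor $\ell+b$ vanishes identically. Since $H$ is irreducible and $\deg H\geq2$, it follows by induction that $H(\cdot+n\eta)$ divides $P$ for all $n\in\N$. So $H(\cdot+n\eta)=cH$ for some $n\geq1$, and $c=1$ because the principal parts agree. Then $H$ is invariant under $\C\eta$, a contradiction.

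By the Nullstellensatz, the ideal generated by the minors of $\mathscr S$ of order $d+2$ contains all monomials of some degree $m_0+1$. By Cramer's rule each of these minors, taken as a differential operator, annihilates $v$, $a$ and $b$. Hence these are polynomials of degree at most $m_0$.

Locally $T$ is invertible, and $A=T^{-1}\partial_jT$ satisfies
$$P(\partial)A=T^{-1}\kappa^{-1}\partial_j\kappa T P(\partial)=(A+b)P(\partial),\qquad b=(\partial_j\kappa/\kappa)\circ\psi^{-1}.$$
The coefficients of $A$ are $v=(\partial_j\psi)\circ\psi^{-1}$ and $a=(\partial_jw/w)\circ\psi^{-1}$. This gives the last two identities in \eqref{eq:poly} locally, and the first one is the second for the local inverse. Since $\psi$ is open, the polynomials are locally unique. They are therefore the same on all of the connected set $U$.
\end{proof}

\begin{proposition}\label{prop:dich}
Under the general assumption, let $P$ be hypoelliptic but not elliptic and let $X$ be connected. Then either $(w,\psi)$ is a symmetry on $X$, or $w\cdot(g\circ\psi)\in C_P^\infty(X)$ for every $g\in C(X)$.
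\end{proposition}

\begin{proof}
Let $G=\{w\neq0\}$. For zeros $\zeta,\zeta'$ of $P$ the function $\exp\langle\zeta-\zeta',\psi\rangle=Te_\zeta/Te_{\zeta'}$ is smooth on $G$. By Proposition \ref{prop:conv} ii), $\psi$ is smooth on $G$, and then so is $w$. Hence \eqref{eq:inter} holds on $G$.

Suppose that $\{x\in G;\,\det\psi'(x)\neq0\}$ is not empty, and let $Y$ be one of its components. Then \eqref{eq:poly} holds on $Y$. If $Y\neq X$, there is a segment $[x_0,x_1)\subseteq Y$ with $x_1\in X\setminus Y$. On this segment $\nabla w/w=\Theta\circ\psi$ is bounded, so $w(x_1)\neq0$. By continuity $M(x_1)\psi'(x_1)$ is the identity, so $x_1\in Y$, a contradiction. Thus $(w,\psi)$ is a symmetry on $X$.

Now suppose that $\det\psi'=0$ on $G$. By Sard's Theorem $\psi(G)$ is a null set. Let $\varphi$ be a test function on $\{x\in G;\,\lambda(x)\neq0\}$, and let $\psi_*\varphi$ denote the image of the measure $\varphi\,dx$. By \eqref{eq:inter},
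$$\check P(\partial)\psi_*\varphi=\psi_*\big(w\check P(\partial)(\varphi/\lambda)\big).$$
So $\check P(\partial)^k\psi_*\varphi$ is a measure with compact support for every $k$. As $|p(\xi)|\geq|\xi|^\delta$ for large $\xi$, the Fourier transform of $\psi_*\varphi$ is rapidly decreasing. Thus $\psi_*\varphi$ is a smooth function supported in a null set, whence $\int\varphi=0$. Since $\varphi$ was arbitrary, $\lambda=0$ on $G$. Therefore $w\cdot(g\circ\psi)$ is a zero solution on $G$ for all smooth $g$ and, by locally uniform approximation, for all continuous $g$. Taking $g=|\cdot-\psi(x)|$ shows that $\psi'(x)=0$ for $x\in G$. So $\psi$ is locally constant on $G$.

It remains to cross the zeros of $w$. Let $P(\zeta)=0$ and $h=Te_\zeta$, so that $h\in C_P^\infty(X)$ and $G=\{h\neq0\}$. If $h$ vanishes to finite order $k$ at $x_0$, choose a basis $v_1,\ldots,v_d$ with $\partial_{v_j}^kh(x_0)\neq0$ for all $j$. Take a small parallelepiped about $x_0$ with edges parallel to these vectors. By Rolle's Theorem, applied to $\re h$ or $\im h$, each segment in it parallel to an edge contains at most $k$ zeros of $h$. Being continuous, $\psi$ is constant on these segments, and so it is constant near $x_0$.

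For $g\in C(X)$ consider the continuous functions $h_\alpha=(\partial^\alpha h)\cdot(g\circ\psi)$. They satisfy $\partial_jh_\alpha=(\partial_j\partial^\alpha h)\cdot(g\circ\psi)$ everywhere. This is clear where $\psi$ is locally constant. At any other point $x_0$ the function $h$ is flat, so $h_\alpha(x)=O(|x-x_0|^2)$ and both sides vanish at $x_0$. Hence $h\cdot(g\circ\psi)\in C_P^\infty(X)$. Replacing $g$ by $g/e_\zeta$ completes the proof.
\end{proof}

Our next aim is to determine the derivative of a symmetry. We do so by following wave packets.

\begin{proposition}\label{prop:packet}
Let $(w,\psi)$ be a symmetry on $U$, and let $W\neq\{0\}$ be a subspace of $\R^d$ which is invariant under all $B(x)$, $x\in U$. Let $k\geq1$ be the degree and $\sigma$ the principal part of $p_{|W}$.
\begin{enumerate}
\item[i)] $\sigma(B(x)\xi)=\kappa(x)\sigma(\xi)$ for all $x\in U$ and $\xi\in W$.
\item[ii)] Let $x_0\in U$ and $\eps>0$. For every sufficiently large $\xi\in W$ there is $\xi'\in W$ with
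$$|\xi'-B(x_0)\xi|\leq\eps|\xi|,\qquad|p(\xi')|\leq(|\kappa(x_0)|+\eps)|p(\xi)|.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi\in W$ the function $\varphi=\langle\psi,\xi\rangle$ has gradient $B\xi\in W$, so it is locally constant along $W^\perp$.

i) By \eqref{eq:inter} and Leibniz' formula, for $s\in\R$,
$$\lambda\,p(s\xi)=e^{-is\varphi}\sum_\alpha\frac{D^\alpha w}{\alpha!}\,p^{(\alpha)}(D)e^{is\varphi}.$$
Only the restrictions of the $p^{(\alpha)}$ to $W$ enter the right hand side. By \eqref{eq:hypo} they have degree less than $k$ when $\alpha\neq0$. Comparing the coefficients of $s^k$ gives i).

ii) Let $t>0$ be small. Choose a neighborhood of $x_0$ on which $\psi$ is injective, $\|B-B(x_0)\|\leq t^2$ and $|\kappa|\leq|\kappa(x_0)|+t$. On it take a test function $\chi=w\cdot(g\circ\psi)$ with $\|\chi\|_{L^2}=1$, and put $u=\chi e^{i\varphi}$. By \eqref{eq:inter} and \eqref{eq:hypo},
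$$p(D)u=\lambda e^{i\varphi}\sum_\alpha p^{(\alpha)}(\xi)\frac{(D^\alpha g)\circ\psi}{\alpha!}=p(\xi)\big(\kappa u+o(1)\big)\quad\text{in }L^2\text{ as }\xi\to\infty.$$
Moreover $Du=u\,B\xi+e^{i\varphi}D\chi$. Let $\nu$ be the probability measure $(2\pi)^{-d}|\hat u(\eta)|^2d\eta$. For large $\xi$, Plancherel's Theorem shows that the $L^2(\nu)$-norms of the functions
$$|p(\eta)|,\qquad|\eta-B(x_0)\xi|,\qquad\dist(\eta,W)$$
are at most $(|\kappa(x_0)|+2t)|p(\xi)|$, $2t^2|\xi|$ and $\|\nabla\chi\|_{L^2}$, respectively. By Chebyshev's inequality, the set of all $\eta$ with $|\eta-B(x_0)\xi|\leq2t|\xi|$ and $\dist(\eta,W)\leq\|\nabla\chi\|_{L^2}/t$ has $\nu$-measure at least $1-2t^2$. It therefore contains a point $\eta$ with
$$|p(\eta)|\leq(1-2t^2)^{-1/2}(|\kappa(x_0)|+2t)|p(\xi)|.$$
Let $\xi'$ be the orthogonal projection of $\eta$ onto $W$. For small $t$ we have $\eta\to\infty$ as $\xi\to\infty$, while $\xi'-\eta$ stays bounded. So $p(\xi')/p(\eta)\to1$ by \eqref{eq:hypo} and Taylor's formula. This proves ii).
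\end{proof}

\begin{proposition}\label{prop:flag}
Let $(w,\psi)$ be a symmetry on $U$.
\begin{enumerate}
\item[i)] If $|\kappa|\equiv1$, then $|\det\psi'|\equiv1$.
\item[ii)] If $|\kappa|\not\equiv1$, there are integers $k_1>\ldots>k_r\geq1$ and linear coordinates $x=(x_1,\ldots,x_r)\in\R^{d_1}\times\cdots\times\R^{d_r}$ in which $\psi=(\psi_1,\ldots,\psi_r)$ satisfies
\begin{equation}\label{eq:flag}
\frac{\partial\psi_j}{\partial x_l}=0\ \text{ for }l<j,\qquad|\kappa|^{-1/k_j}\frac{\partial\psi_j}{\partial x_j}\ \text{ is an orthogonal matrix}.
\end{equation}
Moreover, $P(0,\ldots,0,\zeta_r)$ is an elliptic polynomial in $\zeta_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$, $k$, $\sigma$ be as in Proposition \ref{prop:packet}. Fix $x_0\in U$, put $c=|\kappa(x_0)|$ and $B_0=B(x_0)_{|W}$, and let $\varrho>0$ be the spectral radius of $B_0$. Write $W=W^+\oplus W^-$, where the invariant subspace $W^+$ belongs to the eigenvalues of modulus $\varrho$ and $W^-$ to the others. For small $\eps>0$ there are norms such that $\|B_0\xi\|\geq(\varrho-\eps)\|\xi\|$ on $W^+$ and $\|B_0\xi\|\leq(\varrho-3\eps)\|\xi\|$ on $W^-$. Put $\|\xi\|=\max\{\|\xi^+\|,\|\xi^-\|\}$ and $\Gamma=\{\xi\in W;\,\|\xi^-\|\leq\|\xi^+\|\}$. Proposition \ref{prop:packet} ii) holds for this norm, too. It yields $R$ such that for every $\xi\in\Gamma$ with $\|\xi\|\geq R$ there is $\xi'$ with
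\begin{equation}\label{eq:step}
\xi'\in\Gamma,\qquad\|\xi'\|\geq(\varrho-2\eps)\|\xi\|,\qquad|p(\xi')|\leq(c+\eps)|p(\xi)|.
\end{equation}

i) Take $W=\R^d$. If $\varrho>1$, choose $\eps$ with $(\varrho-2\eps)^\delta>1+\eps$. Iterating \eqref{eq:step} then contradicts $|p(\xi)|\geq|\xi|^\delta$. So $\varrho\leq1$. The same applies to the local inverse, hence all eigenvalues of $\psi'(x_0)$ have modulus $1$.

ii) We claim that the zero set of $\sigma$ in $W$ is a subspace and that $\sigma$ is invariant under translations by this subspace. Passing to a local inverse if necessary, we may assume for the proof of the claim that $c<1$. From $|\sigma(B_0^n\xi)|=c^n|\sigma(\xi)|$ we get $c\leq\varrho^k$.

Let $s>0$ satisfy $c<\varrho^s$. Choose $\eps$ with $c+\eps<\min\{1,(\varrho-2\eps)^s\}$, and take $R$ so large that $|p(\xi)|\geq1$ whenever $\|\xi\|\geq\min\{1,\varrho-2\eps\}R$. Start from $\xi\in\Gamma$ with $\|\xi\|\geq R$ and iterate \eqref{eq:step}. As $|p|$ decreases geometrically, we reach a first point of norm less than $R$, and there $|p|\geq1$. The quotient $|p|/\|\cdot\|^s$ does not increase on the way. Hence
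\begin{equation}\label{eq:lower}
|p(\xi)|\geq R^{-s}\|\xi\|^s,\qquad\xi\in\Gamma,\ \|\xi\|\geq R.
\end{equation}
In particular $s\leq k$. As this holds whenever $c<\varrho^s$, we conclude that $c=\varrho^k$ and $\varrho<1$. We may thus use \eqref{eq:lower} with $s=k-\frac12$, which shows that $\sigma$ has no zero in $W^+\setminus\{0\}$. For $\xi\in W$ and $\eta\in W^-$ we have
$$|\sigma(\xi+\eta)-\sigma(\xi)|=\big|\sigma\big(\varrho^{-n}B_0^n\xi+\varrho^{-n}B_0^n\eta\big)-\sigma\big(\varrho^{-n}B_0^n\xi\big)\big|\to0,$$
because $\varrho^{-n}B_0^n\xi$ grows at most polynomially and $\varrho^{-n}B_0^n\eta$ decays exponentially. So $\sigma$ is invariant under $W^-$ and has zero set $W^-$, as claimed.

By Proposition \ref{prop:packet} i), this zero set $W^-$ is invariant under all $B(x)$, $x\in U$. The linear maps of $W/W^-$ which preserve $|\sigma|$ form a compact group, so they preserve a scalar product. The maps induced by $|\kappa(x)|^{-1/k}B(x)$ belong to this group. Also, $p_{|W^-}$ has degree less than $k$. Starting with $W_0=\R^d$ and putting $W_j=W_{j-1}^-$, we obtain a flag $W_0\supsetneq\ldots\supsetneq W_r=\{0\}$ with decreasing degrees $k_j=\deg p_{|W_{j-1}}$. Choose dual coordinates in which $W_j=\{\xi_1=0,\ldots,\xi_j=0\}$ and the scalar product on $W_{j-1}/W_j$ is the standard one in $\xi_j$. Then \eqref{eq:flag} holds. The last assertion expresses that $W_r=\{0\}$.
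\end{proof}

In the situation of Proposition \ref{prop:flag} ii) we write
$$\pi_j(x)=(x_j,\ldots,x_r),\qquad Q_j(\zeta_j,\ldots,\zeta_r)=P(0,\ldots,0,\zeta_j,\ldots,\zeta_r).$$
The $Q_j$ are non-constant and hypoelliptic, and $P(\partial)(g\circ\pi_j)=(Q_j(\partial)g)\circ\pi_j$.

\begin{proposition}\label{prop:analytic}
In the situation of Proposition \ref{prop:flag} ii), every zero solution of $Q_j(\partial)$ is real analytic on each segment in its domain along which only $x_j$ varies.
\end{proposition}

\begin{proof}
We pass to a local inverse if necessary, compose with translations and multiply $w$ by a constant. This preserves \eqref{eq:flag} and achieves $0\in U$, $\psi(0)=0$, $w(0)=1$ and $|\kappa(0)|<1$. The diagonal blocks of $\psi'(0)$ are $\theta_jO_j$ with orthogonal $O_j$ and $1>\theta_1>\ldots>\theta_r>0$.

Near $0$ we have $\pi_j\circ\psi=\Psi_j\circ\pi_j$ with a smooth map $\Psi_j$. The diagonal blocks of $\Psi_j'(0)$ have disjoint spectra, so $\Psi_j'(0)$ is similar to its block diagonal part. Hence $\|\Psi_j(y)\|\leq\theta_j\|y\|(1+C\|y\|)$ near $0$ in a suitable norm. It follows that all iterates $\psi^n$ are defined on a small ball $U_0$ about $0$, and that $|\pi_j\circ\psi^n|\leq C_0\theta_j^n$ on $U_0$ for all $j$ and $n$. The case $j=1$ shows that $(w_n)_n$ is uniformly bounded on $U_0$. Also $w_n(0)=1$, and $\nabla w_n(0)=\sum_{l<n}B(0)^l\nabla w(0)$ is bounded.

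Let $g$ be a zero solution of $Q_j(\partial)$ near the closed ball $\overline B(0,C_0\theta_j^n)$. Then $f=w_n\cdot(g\circ\pi_j\circ\psi^n)$ belongs to $C_P^\infty(U_0)$. This space carries the compact-open topology, so $|\nabla f(0)|\leq C\|f\|_{U_0}$ with $C$ independent of $g$ and $n$. By \eqref{eq:flag},
$$\nabla_{x_j}f(0)=g(0)\nabla_{x_j}w_n(0)+(\theta_jO_j^t)^n\nabla_{x_j}g(0).$$
Hence $|\nabla_{x_j}g(0)|\leq C'\theta_j^{-n}\|g\|_{\overline B(0,C_0\theta_j^n)}$. Since $n$ is arbitrary, translation invariance gives $C_1$ with
$$|\nabla_{x_j}g(y)|\leq C_1t^{-1}\|g\|_{\overline B(y,t)},\qquad0<t\leq C_0,$$
for all zero solutions $g$ near $\overline B(y,t)$. Applying this $l$ times with radius $t/l$, we get $|\partial_v^lg(y)|\leq(C_1l/t)^l\|g\|_{\overline B(y,t)}$ for unit vectors $v$ in the $x_j$-space. The assertion follows.
\end{proof}

\section{Hypoelliptic operators on arbitrary open sets}\label{sec:hypo}

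We need two more auxiliary results. The first is a version of the classical device of moving poles, which goes back to Runge.

\begin{proposition}\label{prop:pole}
Let $Q$ be a non-constant hypoelliptic polynomial in $d'\geq2$ variables, let $Y\subseteq\R^{d'}$ be open, $L\subseteq Y$ compact, and $y\in Y$.
\begin{enumerate}
\item[i)] If $Q$ is elliptic and $|g(y)|\leq C\|g\|_L$ for all $g\in C_Q^\infty(Y)$, then $d_Y(y)\geq d_Y(L)$.
\item[ii)] Let $z\notin Y$, and assume that all zero solutions of $Q(\partial)$ are real analytic on segments parallel to $y-z$. If $y$ has a neighborhood $U\subseteq Y$ such that $\|g\|_U\leq C\|g\|_L$ for all $g\in C_Q^\infty(Y)$, then the segment $[z,y]$ meets $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be a fundamental solution of $Q(\partial)$ which is smooth off the origin. Its derivatives cannot all be bounded on a punctured ball about $0$. Otherwise, as $d'\geq2$, we would have $E=\tilde E+\tilde Q(\partial)\delta_0$ near $0$ with a smooth function $\tilde E$ and a polynomial $\tilde Q$. Applying $Q(\partial)$ would give $Q\tilde Q=1$.

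Let $z\notin Y$, and let $x\in Y$ satisfy $|g(x)|\leq C\|g\|_L$ on $C_Q^\infty(Y)$. Choose a measure $\mu_x$ on $L$ of norm at most $C$ which represents $\delta_x$ on $C_Q^\infty(Y)$, and put
$$u_x(a)=E(x-a)-\int_LE(b-a)\,d\mu_x(b),\qquad a\notin L\cup\{x\}.$$
Then $u_x(-\,\cdot)$ is a zero solution. Since $(\partial^\alpha E)(\cdot-z)\in C_Q^\infty(Y)$ for all $\alpha$, the function $u_x$ is flat at $z$. At every point $a$ where $u_x$ is flat we have
\begin{equation}\label{eq:E}
|\partial^\alpha E(x-a)|\leq C\|\partial^\alpha E(\cdot-a)\|_L\qquad\text{for all }\alpha.
\end{equation}

i) If $d_Y(y)<d_Y(L)$, there is an open ball about some $z\notin Y$ which contains $y$ and misses $L$. The real analytic function $u_y$ vanishes on this ball with $y$ removed. By \eqref{eq:E} with $x=y$ and $a$ near $y$, all derivatives of $E$ are bounded on a punctured ball, which is impossible.

ii) Suppose that $[z,y]$ misses $L$. For $x\in U\setminus[z,y]$, all derivatives of $u_x$ are real analytic on $[z,y]$ and flat at $z$. So $u_x$ is flat at $y$, and \eqref{eq:E} holds with $a=y$. By continuity it holds for all $x\neq y$ near $y$, and we reach the same contradiction.
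\end{proof}

The second is modeled on H.\ Cartan's normal family argument for holomorphic self-maps.

\begin{proposition}\label{prop:neutral}
Let $P$ be hypoelliptic but not elliptic, and let $(w,\psi)$ be a symmetry on a connected open set $X$ with $\psi(X)\subseteq X$. If the sequences $(\psi^n)_n$ and $(\log|\det(\psi^n)'|)_n$ are locally uniformly bounded on $X$, then $\psi$ has stable orbits.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:poly} to $(w_n,\psi^n)$. By Cramer's rule $(\psi^n)'=A_n/q_n$, where $q_n=1/\det(\psi^n)'$ and the entries of $A_n$ are polynomials of degree at most $dm_0$. The sequence $(q_n)_n$ is bounded in this finite dimensional space. So is $(A_n)_n$. Otherwise, along a subsequence, $\|A_n\|\to\infty$, $A_n/\|A_n\|\to A\neq0$ and $q_n\to q$, where $q$ has no zeros in $X$. Then $\psi^n/\|A_n\|$ would tend to $0$ and its derivative to $A/q$, both locally uniformly, which is absurd.

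Hence $(\psi^n)'$, its inverse and $(\psi^n)''$ are locally bounded, uniformly in $n$. By the Inverse Function Theorem, for each compact $K\subseteq X$ there is $\eps>0$ with $B(\psi^n(x),\eps)\subseteq\psi^n(X)\subseteq X$ for all $x\in K$ and all $n$. So $\bigcup_n\psi^n(K)$ is bounded and has distance at least $\eps$ from $\R^d\setminus X$.
\end{proof}

We can now treat connected sets.

\begin{proposition}\label{prop:connected}
Under the general assumption, let $P$ be hypoelliptic, $X$ connected and $T$ topologizable. Then $(w,\psi)$ has stable orbits.
\end{proposition}

\begin{proof}
For each compact $K\subseteq X$ there is a compact $L\subseteq X$ with
\begin{equation}\label{eq:top}
\|T^nf\|_K\leq\gamma_n\|f\|_L,\qquad f\in C_P^\infty(X),\ n\in\N_0.
\end{equation}
Consequently,
\begin{equation}\label{eq:hull}
\forall\,y\in O(K)\ \exists\,C>0\ \forall\,f\in C_P^\infty(X):\ |f(y)|\leq C\|f\|_L.
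\end{equation}
The Hahn-Banach Theorem and Proposition \ref{prop:conv} i) give $O(K)\subseteq\conv L$. If $P$ is elliptic, Proposition \ref{prop:pole} i) finishes the proof. So let $P$ be non-elliptic.

In the second case of Proposition \ref{prop:dich} we apply \eqref{eq:hull} to $f=w\cdot\dist(\psi(\cdot),\psi(L))$. It shows that $\psi(y)\in\psi(L)$ for all $y\in O(K)$ with $w(y)\neq0$. Thus $O(K)\subseteq K\cup\psi(L)$.

There remains the case that $(w,\psi)$ is a symmetry. Then $w$ has no zeros, $(\psi^n)_n$ is locally uniformly bounded, and $\psi$ is real analytic by \eqref{eq:poly}. If $|\kappa|\equiv1$, we conclude by Propositions \ref{prop:flag} i) and \ref{prop:neutral}. Otherwise we use the coordinates of Proposition \ref{prop:flag} ii) and put $Y=\pi_r(X)$.

\emph{Step 1. We have $\psi_r=\phi\circ\pi_r$ for a M\"obius transformation $\phi$ of $\R^{d_r}\cup\{\infty\}$.} By \eqref{eq:flag} this identity holds locally with a conformal map $\phi$. By \eqref{eq:poly}, $(\phi')^{-1}$ and $\phi'\circ\phi^{-1}$ are polynomial. If $d_r\geq3$, then $\phi$ is a M\"obius transformation by Liouville's Theorem. If $d_r\leq2$, we may regard $\phi$ as a holomorphic function of one variable, after complexification for $d_r=1$ and possibly a reflection for $d_r=2$. Then $\phi'=1/a=b\circ\phi$ with complex polynomials $a$ and $b$. If $b$ is constant, $\phi$ is affine. Otherwise the identity $b\circ\phi=1/a$ shows that the primitive $\phi$ of $1/a$ has only finitely many branches. So all residues of $1/a$ vanish and $\phi$ is rational. In the same way $\phi^{-1}$ is rational, so $\phi$ has degree one. Finally, the identity $\psi_r=\phi\circ\pi_r$ extends to $X$ by analyticity.

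In particular $\phi(Y)\subseteq Y$. With $\beta=\sum_jd_jk_r/k_j$, \eqref{eq:flag} gives
\begin{equation}\label{eq:det}
|\kappa(x)|=\|\phi'(x_r)\|^{k_r},\qquad|\det(\psi^n)'(x)|=\|(\phi^n)'(x_r)\|^\beta.
\end{equation}

\emph{Step 2. We may assume that $\phi^n\to z_r\in Y$ locally uniformly on $Y$, with $\|\phi'(z_r)\|<1$.} First, $\pi_r(O(K))$ is relatively compact in $Y$ for every compact $K$. For $d_r=1$ this follows from $O(K)\subseteq\conv L$, since $Y$ is an interval. For $d_r\geq2$ we also apply \eqref{eq:hull} to the functions $g\circ\pi_r$ with $g\in C_{Q_r}^\infty(Y)$ and use Proposition \ref{prop:pole} i). So $\phi$ has stable orbits in $Y$.

By the classification of M\"obius transformations \cite[Section 4.7]{R} there are two possibilities. The first is that $\phi$ generates a relatively compact group. Then the spherical derivatives of the $\phi^n$ are bounded above and below. As the orbits are stable, the same holds locally on $Y$ for $\|(\phi^n)'\|$. In this case \eqref{eq:det} and Proposition \ref{prop:neutral} finish the proof.

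The second possibility is that there are fixed points $a^+$ and $a^-$ such that $\phi^{\pm n}\to a^\pm$ locally uniformly off $a^\mp$. If they are distinct, $\phi$ is conjugate to a contracting similarity. Stability of the orbits gives $a^+\in Y$. So $a^+\neq\infty$ and $\phi^{-n}(\infty)\to a^-$. None of the points $\phi^{-n}(\infty)$ lies in the open set $Y$, hence $a^-\notin Y$. Thus $z_r=a^+$ has the required properties.

\emph{Step 3. The map $\psi$ extends analytically to $\Omega=\R^{d-d_r}\times Y$.} The polynomial matrix $M$ in \eqref{eq:poly} is block triangular. Its diagonal blocks satisfy
$$M_{jj}(x)^tM_{jj}(x)=\|\phi'(x_r)\|^{-2k_r/k_j}\,\mathrm{Id}$$
on $X$, and by analyticity on $\Omega$. So $M$ is invertible on $\Omega$, and the rows of $M^{-1}$ are closed $1$-forms there. Thus $\psi$ can be continued along every path in $\Omega$, and two branches at the same point differ by a constant $c\in\R^d$.

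If $|\kappa|$ is constant, so is $\det M$, and $\psi$ is a polynomial. Let $|\kappa|$ be non-constant. All branches are open maps and satisfy $\psi'=\tilde M\circ\psi$. Hence $\tilde M(\cdot+c)=\tilde M$, and so $\partial_c\tilde M=0$. A local inverse $\Phi$ of $\psi$ has derivative $\tilde M^{-1}$, so $\partial_c\Phi$ is locally constant. This means that $M(x)c$ is constant. If $c\neq0$, let $j$ be the largest index with $c_j\neq0$. The $j$-th block of $M(x)c$ has length $|\kappa(x)|^{-1/k_j}|c_j|$, which is not constant. Therefore $c=0$.

The extension, still denoted by $\psi$, satisfies $\psi_r=\phi\circ\pi_r$ and so maps $\Omega$ into itself. It also satisfies \eqref{eq:flag}, with $|\kappa|$ given by \eqref{eq:det}. In particular, $\psi_j(x)$ depends only on $\pi_j(x)$.

\emph{Step 4. The iterates $\psi^n$ converge locally uniformly on $\Omega$ to a point $z=\psi(z)\in\Omega$.} This is the usual fiber contraction argument. Suppose that $\pi_{j+1}\circ\psi^n\to z'=(z_{j+1},\ldots,z_r)$ locally uniformly, which by Step 2 is true for $j=r-1$. For $x'$ near $z'$, the maps $\psi_j(\cdot,x')$ of $\R^{d_j}$ have a common Lipschitz constant $\theta<1$. Let $z_j$ be the fixed point of $\psi_j(\cdot,z')$. Then
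$$|\psi_j(x_j,x')-z_j|\leq\theta|x_j-z_j|+|\psi_j(z_j,x')-z_j|,$$
and the last term tends to $0$ as $x'\to z'$. So $\pi_j\circ\psi^n\to(z_j,z')$ locally uniformly. The assertion follows by downward induction.

\emph{Step 5. The point $z$ belongs to $X$.} Suppose not. Then $\pi_1(z)\notin\pi_1(X)$, while $\pi_r(z)\in\pi_r(X)$. So there are $j<r$ and $x\in X$ with
$$\pi_j(z)\notin\pi_j(X),\qquad\pi_{j+1}(x)=\pi_{j+1}(z).$$
Since $z$ is fixed, $\pi_{j+1}(\psi^n(x))=\pi_{j+1}(z)$ for all $n$. Let $K\subseteq X$ be a compact neighborhood of $x$ and let $L$ be as in \eqref{eq:top}. Fix $n$ so large that the segment from $\pi_j(z)$ to $y=\pi_j(\psi^n(x))$ misses the compact set $\pi_j(L)$. Only $x_j$ varies along this segment. The set $U=\pi_j(\psi^n(K))$ is a neighborhood of $y$, and $w_n$ has no zeros. So \eqref{eq:top}, applied to $g\circ\pi_j$, gives
$$\|g\|_U\leq C\|g\|_{\pi_j(L)},\qquad g\in C_{Q_j}^\infty(\pi_j(X)).$$
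As $j<r$, the polynomial $Q_j$ has at least two variables. In view of Proposition \ref{prop:analytic}, this contradicts Proposition \ref{prop:pole} ii).

By Steps 4 and 5, $\psi^n$ converges locally uniformly to a point of $X$. So $\psi$ has stable orbits.
\end{proof}

\begin{theorem}\label{thm:hypo}
Let $P$ be a non-constant hypoelliptic polynomial in $d\geq2$ variables and let $X\subseteq\R^d$ be open. Let $w:X\to\C$ and $\psi:X\to X$ be continuous such that $C_{w,\psi}$ acts on $C_P^\infty(X)$.
\begin{enumerate}
\item[a)] The following are equivalent.
\begin{enumerate}
\item[i)] $C_{w,\psi}$ is $m$-topologizable.
\item[ii)] $C_{w,\psi}$ is topologizable.
\item[iii)] $(w,\psi)$ has stable orbits.
\end{enumerate}
\item[b)] The following are equivalent.
\begin{enumerate}
\item[i)] $C_{w,\psi}$ is power bounded.
\item[ii)] $(w,\psi)$ has stable orbits and $\{w_n;\,n\in\N\}$ is bounded in $C(X)$.
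\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
If $L=Z(K)$ is compact, then, as in \cite[Proposition 3.5]{K},
\begin{equation}\label{eq:suff}
\|T^nf\|_K\leq\|w_n\|_K\|f\|_L\leq\|w\|_L^n\|f\|_L.
\end{equation}
So in a), iii) implies i), and i) trivially implies ii).

Assume ii). It suffices to consider a compact set $K$ in a single component $X_0$ of $X$. If some $w_n$ vanishes on $K$, then $O(K)\subseteq\bigcup_{j<n}\psi^j(K)$. Otherwise, for each $n$, the component $X_n$ which contains $\psi^n(X_0)$ meets $O(K)$. Property \eqref{eq:hull} does not depend on connectedness. We apply it to the function which equals $e_\zeta$ on $X_n$ and $0$ elsewhere, where $P(\zeta)=0$, and find that $X_n$ meets $L$. Only finitely many components do so. Hence $X_{q+s}=X_q$ for some $q\geq0$ and $s\geq1$.

Extending functions by zero shows that $C_{w_s,\psi^s}$ acts on $C_P^\infty(X_q)$ and is topologizable there. By Proposition \ref{prop:connected} there is a compact $L'\subseteq X_q$ which contains all points $\psi^{q+ls}(x)$ with $l\in\N_0$, $x\in K$ and $w_{q+ls}(x)\neq0$. Therefore
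$$O(K)\subseteq\bigcup_{j<q}\psi^j(K)\cup\bigcup_{j<s}\psi^j(L'),$$
which proves iii).

In b), ii) implies i) by \eqref{eq:suff}. If $T$ is power bounded, the orbits are stable by a). For a zero $\zeta$ of $P$ we then have $\|w_n\|_K\min_{Z(K)}|e_\zeta|\leq\|T^ne_\zeta\|_K$, so $(\|w_n\|_K)_n$ is bounded.
\end{proof}

The following consequence removes from \cite[Theorem 4.7]{K} the hypotheses on the characteristic set and on $X$, as well as the restriction to $d\geq3$.

\begin{corollary}\label{cor:ergodic}
Let $P$ be a non-constant hypoelliptic polynomial in $d\geq2$ variables, let $X\subseteq\R^d$ be open, and let $\psi:X\to X$ be continuous such that $C_\psi$ acts on $C_P^\infty(X)$. Then the following are equivalent.
\begin{enumerate}
\item[i)] $C_\psi$ is power bounded.
\item[ii)] $C_\psi$ is uniformly mean ergodic.
\item[iii)] $C_\psi$ is mean ergodic.
\item[iv)] $C_\psi$ is $m$-topologizable.
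\item[v)] $C_\psi$ is topologizable.
\item[vi)] $\psi$ has stable orbits.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:hypo}, i), iv), v) and vi) are equivalent. Power bounded operators on Fr\'echet-Montel spaces are uniformly mean ergodic \cite[Proposition 2.8]{ABR}. So i) implies ii), which implies iii). If iii) holds, then $C_\psi^n/n\to0$ pointwise, and v) follows from the Banach-Steinhaus Theorem.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:ex}

The assumption $d\geq2$ is needed: for $P(\partial)=d/dx$ on an interval, every $C_\psi$ is the identity. The next three examples concern the other hypotheses.

\begin{example}
Theorem \ref{thm:nonhyp} fails for \emph{every} homogeneous hyperbolic $P$, even on a convex set. Let $P$ be hyperbolic with respect to $N$, let $X=\{x;\,\langle x,N\rangle>0\}$ and $\psi(x)=x/2$. The orbits of $\psi$ are not stable. The Cauchy problem with data on $\langle x,N\rangle=1$ is uniquely solvable in both directions \cite[Section 12.5]{H}. So the restriction $C_P^\infty(\R^d)\to C_P^\infty(X)$ is bijective, hence a topological isomorphism. Since $C_\psi$ is power bounded on $C_P^\infty(\R^d)$, it is power bounded on $C_P^\infty(X)$.
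\end{example}

\begin{example}
Hypoellipticity and $P$-convexity cannot be dropped simultaneously, even when there is a single characteristic direction. Let $P(\zeta)=\zeta_1^2+\zeta_2^2$, which is not hyperbolic, let $X=\R^3\setminus\{0\}$ and $\psi(x)=x/2$. For a compact $K\subseteq X\cap B(0,R)$ put $L=\{x;\,x_1^2+x_2^2=R^2,\ |x_3|\leq R\}$. The maximum principle in the planes $x_3=c\neq0$, together with continuity, gives $\|C_\psi^nf\|_{l,K}\leq\|f\|_{l,L}$ for all $f\in C_P^\infty(X)$. So $C_\psi$ is power bounded, although the orbits are not stable.
\end{example}

\begin{example}
Corollary \ref{cor:ergodic} fails for \emph{every} homogeneous $P$ which is not hypoelliptic, even for $X=\R^d$. Such a $P$ is not elliptic, so $P(N)=0$ for a real unit vector $N$. All smooth functions of $\langle x,N\rangle$ are zero solutions. Hence $\psi(x)=\sin(2\langle x,N\rangle)N$ defines a composition operator on $C_P^\infty(\R^d)$, and $\psi$ has stable orbits. For $f=\langle\cdot,N\rangle$ we have $\partial_NC_\psi^nf(0)=2^n$, so $C_\psi$ is not mean ergodic.
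\end{example}

Finally we explain why Theorem \ref{thm:nonhyp} b) involves all exponential solutions, whereas the criterion in \cite[Theorem 4.6 b)]{K} involves only the orbits of $w$ and of the components of $\psi$. That criterion is deduced from \cite[Theorem 3.13]{K}, which does not hold as stated for general weights.

\begin{example}
On $X=\R^2\setminus\{0\}$ let $\omega(x)=x/|x|$, $h=\cosh1+\omega_1\sinh1$, and
$$\psi(x)=\frac{(|x|\sinh1+x_1\cosh1,\ x_2)}{h(x)},\qquad w=e^{-1}\,h\circ\psi.$$
Then $\psi$ is a diffeomorphism with $|\psi(x)|=|x|$, so its orbits are stable. We have $h\cdot(1,\omega\circ\psi)=\Lambda(1,\omega)$ for a constant matrix $\Lambda$ with eigenvalues $e$, $1$, $e^{-1}$. Hence $T(1,\omega\circ\psi)=e^{-1}\Lambda(1,\omega\circ\psi)$, where $T=C_{w,\psi}$ acts componentwise. As $T$ commutes with multiplication by $|x|$, the orbits of $w=T1$, $\psi_1$ and $\psi_2$ are bounded in $C^\infty(X)$. However, at the fixed point $(-1,0)$ we have $h=e^{-1}$ and $w=e^{-2}$. For $f(x)=x_2^3$ this gives $\partial_2^3T^nf(-1,0)=6e^n$. So $T$ is not power bounded on $C^\infty(X)$.
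\end{example}

\end{document}
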